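\documentclass[leqno,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the normalization formula and of the Altmann--Hausen presentation in complexity one}
\author{Claude}
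\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note concerns multigraded affine algebras of complexity one over an arbitrary field $\kk$. We give one elementary argument that proves the two structure theorems on which Langlois's thesis [La] rests (see also [La\,2, La\,3]).

\smallskip
-- The formula for the normalization in terms of homogeneous generators [La, 3.4.4, 4.4.4\,(iii), 4.5.6\,(iii)], see Theorem \ref{norm}.

-- The Altmann--Hausen presentation over any field [La, 4.1.2, 4.6.3] and over any Dedekind domain [La, 4.4.4], see Theorem \ref{pres} and Corollary \ref{noeth}.

\smallskip
The toric case shows the method. Let $\omega$ be the cone generated by vectors $m_1,\dots,m_r$ of a lattice $M$. Write a lattice point of $\omega$ as $\sum\lambda_im_i$ with $\lambda_i\geq0$, and remove the integer parts of the $\lambda_i$. Only finitely many remainders can occur. So the normal ring $\kk[\omega\cap M]$ is finite over $\kk[\chi^{m_1},\dots,\chi^{m_r}]$, and it is the normalization if the $m_i$ generate $M$ (compare [Ho]). We shall make this computation at each point of a curve, with one finite set of remainders that serves for all the points.

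The statements need some notation. A \emph{curve} $C$ is either a regular curve over $\kk$ or the spectrum of a Dedekind domain. We write $K$ for its function field and $R=H^0(C,\OO_C)$. Points $z\in C$ are closed, with local ring $\OO_z$ and residue field $\kappa_z$. Let $M,N$ be dual lattices, let $K[M]=\bigoplus_{m\in M}K\chi^m$, and let $K(M)=\Frac K[M]$. A \emph{homogeneous element} of degree $m$ is a product $f\chi^m$ with $f\in K^\star$.

Let $\sigma\subset N_\QQ$ be a strongly convex polyhedral cone, with dual $\sigma^\vee\subset M_\QQ$. A \emph{$\sigma$-polyhedron} is the sum of a nonempty polytope and $\sigma$. A \emph{$\sigma$-polyhedral divisor} $\DD=\sum_{z\in C}\Delta_z\cdot z$ has $\sigma$-polyhedra as coefficients, almost all equal to $\sigma$. For $m\in\sigma^\vee$ put $h_z(m)=\min_{v\in\Delta_z}\langle m,v\rangle$, and set
\[
\DD(m)=\sum_{z\in C}h_z(m)\cdot z,\qquad
A[C,\DD]=\bigoplus_{m\in\sigma^\vee\cap M}H^0\bigl(C,\OO_C(\lfloor\DD(m)\rfloor)\bigr)\chi^m .
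\]
For $C$ projective, $\deg\DD$ is the Minkowski sum $\sum_z[\kappa_z:\kk]\Delta_z$. The minimum of $m$ on $\deg\DD$ is then $\deg\DD(m)$.

\begin{definition}\label{proper}
On an affine curve, every $\sigma$-polyhedral divisor is called \emph{proper}. On a projective curve, $\DD$ is \emph{proper} when both of the following hold.
\begin{enumerate}
\item[(i)] $\deg\DD\subsetneq\sigma$.
\item[(ii)] Each $m\in\sigma^\vee$ with $\deg\DD(m)=0$ lies on the boundary of $\sigma^\vee$, and $\DD(m)$ has a positive multiple that is principal.
\end{enumerate}
\end{definition}

To a finite set $F=\{f_1\chi^{m_1},\dots,f_r\chi^{m_r}\}$ of homogeneous elements we attach $\DD[F]=\sum_z\Delta_z[F]\cdot z$, where
\[
\Delta_z[F]=\{\,v\in N_\QQ\mid\langle m_i,v\rangle\geq-\ord_zf_i,\ i=1,\dots,r\,\}.
\]
Finitely many of these sets may be empty. Let $C'$ be $C$ with the corresponding points removed.\footnote{If $R$ is a semilocal Dedekind domain, then $C'$ may have no closed point of $C$ left. In this case we regard $\DD[F]$ as proper and read $A[C',\DD[F]]$ as $K[\sigma^\vee\cap M]$.}

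\begin{theorem}\label{norm}
Let $C$ be a curve and suppose that $B=R[F]$ has field of fractions $K(M)$. Then the dual $\sigma$ of the cone generated by $m_1,\dots,m_r$ is strongly convex, and $\DD[F]$ is the unique proper $\sigma$-polyhedral divisor on $C'$ whose algebra is the normalization of $B$:
\[
\bar B=A[C',\DD[F]].
\]
This algebra is a finite $B$-module. Moreover, $C'=C$ if and only if $B_0=R$.
\end{theorem}

The case $B_0=R$ is the setting of [La, 3.4.1]. Allowing $C'\neq C$ needs no extra argument, and it produces the curve in the next theorem. An $M$-graded domain is \emph{effectively} graded if its weights generate $M$. Its \emph{complexity} is the transcendence degree over $\kk$ of the field of quotients of homogeneous elements of equal degree. This is the field of invariants of the torus $\mathbb T=\Spec\kk[M]$.

\begin{theorem}\label{pres}
\begin{enumerate}
\item[\rm(i)] Let $\DD$ be a proper $\sigma$-polyhedral divisor on a curve $C$. Then $A[C,\DD]$ is a normal finitely generated $R$-algebra with field of fractions $K(M)$ and weight cone $\sigma^\vee$. If $C$ is a regular curve over $\kk$, this algebra is finitely generated over $\kk$, effectively graded, and of complexity one.
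\item[\rm(ii)] Let $A$ be an effectively $M$-graded normal domain, finitely generated over $\kk$ and of complexity one. Then there are a regular curve $C$ over $\kk$ and a proper polyhedral divisor $\DD$ on $C$ with $A\simeq A[C,\DD]$ as graded algebras.
\end{enumerate}
\end{theorem}

Both theorems extend the Dolgachev--Pinkham--Demazure (D.P.D.) presentation of graded surfaces, see [De, FZ]. Over an algebraically closed field of characteristic zero, Theorem \ref{pres} is due to Timashev [Ti, Ti\,2], who uses the Luna--Vust theory of invariant valuations, and to Altmann and Hausen [AH], who use GIT quotients. The latter method covers every complexity, and Mart\'inez-N\'u\~nez [MN] has adapted it to arbitrary fields. In [La, 3.4.4], the normalization formula is deduced from this classification. The proof of Theorem \ref{pres} in [La, Chapter 4] applies the D.P.D.\ presentation on each ray of the weight cone and assembles the resulting divisors by a formula involving Hilbert bases. Finite generation is obtained there from a regular subdivision of $\sigma^\vee$ and, for projective curves, the finiteness of normalization. Ilten and Kastner [IK] also realize $A[C,\DD]$ as an integral closure, by a subdivision and a theorem of Zariski on section rings.

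The proof below uses none of these tools. Its inputs are duality for polyhedral cones, Hilbert's basis theorem and the facts on curves listed in \ref{curves}. Its main step is the inclusion
\[
A[C',\DD[F]]\subset\bigcap_{z\in C}\OO_z\,G ,
\]
where $G$ is an explicit finite $B$-module that does not depend on $z$. This gives the normalization formula and finite generation together. Both directions of Theorem \ref{pres} then follow.

The ingredients are classical. The toric description over a discrete valuation ring goes back to [KKMS, Chapter IV], and the cone in Lemma \ref{farkas} appears in the proof of [La, 4.4.11]. Removing integer parts is the usual proof of Gordan's lemma. Lemma \ref{closed} is Demazure's normality argument [De, 2.7], in the multigraded form used in [La]. Lemma \ref{global} is a special case of Serre's finiteness theorem [Ha, III.5.2], which we prove directly by Hilbert's leading coefficient method. Empty coefficients come from [AHS]. Our contribution is the route through the inclusion above.

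Section 2 contains two lemmas on polyhedra and their algebras. In Section 3 we compute the integral closure of $R[F]$. In Section 4 we deal with properness and deduce the theorems.

\begin{para}\label{curves}
Curves over $\kk$ are integral, separated and of finite type. We use the following standard facts, see [Liu, Chapter 7] and [St, Chapter 1]. A curve is affine or projective, and an open subset other than the whole curve is affine. Every finitely generated extension $K/\kk$ of transcendence degree one is the function field of a regular projective curve $C$. On such a curve, $R$ is the algebraic closure of $\kk$ in $K$, each $t\in K\setminus R$ defines a finite morphism $C\to\mathbb P^1_\kk$, and principal divisors have degree $0$. Finally, $\dim_\kk H^0(C,\OO_C(D))-\deg D$ is the same for all integral divisors $D$ of large degree (Riemann's theorem).

In [La], $\kk$ is also required to be algebraically closed in the function field of a variety. This holds for $K$ exactly when it holds for $K(M)$, so the theorems are valid with or without that convention.
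\end{para}

\section{Polyhedral divisors and convex geometry}

In this section and the next, we fix a curve $C$ and a strongly convex polyhedral cone $\sigma\subset N_\QQ$.

\begin{para}\label{mw}
A finitely generated cone equals its double dual. By the Minkowski--Weyl theorem, the $\sigma$-polyhedra are exactly the nonempty sets of the form
\begin{equation}\label{delta}
\Delta=\{\,v\in N_\QQ\mid\langle m_i,v\rangle+e_i\geq0,\ i=1,\dots,r\,\},
\end{equation}
where $e_i\in\QQ$ and the $m_i$ generate $\sigma^\vee$. See [Sc, Chapters 7 and 8] for both facts.
\end{para}

We need Farkas' lemma in a form that allows $\Delta$ to be empty.

\begin{lemma}\label{farkas}
Let $\Delta$ be given by \eqref{delta}, and let $m\in\sigma^\vee$ and $e\in\QQ$. If $\langle m,v\rangle+e\geq0$ for all $v\in\Delta$, then there are $\lambda_i\in\QQ_{\geq0}$ with $m=\sum\lambda_im_i$ and $e\geq\sum\lambda_ie_i$.
\end{lemma}

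\begin{proof}
Let $\Gamma\subset M_\QQ\times\QQ$ be the cone generated by $(0,1)$ and the $(m_i,e_i)$. If $(v,s)\in\Gamma^\vee$, then either $s=0$ and $v\in\sigma$, or $s>0$ and $v/s\in\Delta$. In both cases $\langle m,v\rangle+es\geq0$. Hence $(m,e)\in\Gamma^{\vee\vee}=\Gamma$.
\end{proof}

\begin{notation}
For a homogeneous element $a=f\chi^m$ and a point $z$, put
\[
H_z(a)=\{\,v\in N_\QQ\mid\langle m,v\rangle+\ord_zf\geq0\,\}.
\]
Thus $\Delta_z[F]=\bigcap_{a\in F}H_z(a)$. Since $\ord_zf$ is an integer, the definition of $A[C,\DD]$ reads
\begin{equation}\label{member}
a\in A[C,\DD]\iff m\in\sigma^\vee\ \text{ and }\ \Delta_z\subset H_z(a)\ \text{ for all }z\in C.
\end{equation}
We take \eqref{member} as the definition when some $\Delta_z$ are empty. Such points impose no condition, so $A[C,\DD[F]]=A[C',\DD[F]]$. A proper divisor is always understood to have nonempty coefficients.
\end{notation}

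\begin{lemma}\label{closed}
For any $\DD$, possibly with empty coefficients, $A[C,\DD]$ is an $R$-algebra and is integrally closed in $K(M)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the trivial valuation of $K$ or one of the $\ord_z$, and let $v\in N_\QQ$. Put
\[
\nu\Bigl(\sum f_m\chi^m\Bigr)=\min_m\bigl(\mu(f_m)+\langle m,v\rangle\bigr).
\]
This is a valuation on $K[M]$, by Gauss's argument. Only the inequality $\nu(xy)\leq\nu(x)+\nu(y)$ for nonzero $x,y$ needs checking. Order $M$ lexicographically, and let $p,q$ be the least exponents at which the minima for $x,y$ are attained. In the coefficient of $\chi^{p+q}$ in $xy$, the term coming from $(p,q)$ has strictly smaller $\mu$-value than the others, which gives the inequality.

By \eqref{member}, $A[C,\DD]$ is cut out of $K[M]$ by the conditions $\nu\geq0$, where either $\mu$ is trivial and $v\in\sigma$, or $\mu=\ord_z$ and $v\in\Delta_z$. So it is an $R$-algebra. An element of $K(M)$ integral over it lies in the factorial ring $K[M]$. It also satisfies each condition $\nu\geq0$, since valuation rings are integrally closed.
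\end{proof}

\section{Normalization of multigraded algebras of complexity one}

The following statement is the core of the proof. It assumes neither properness nor any condition on the field of fractions.

\begin{proposition}\label{core}
Let $F=\{f_1\chi^{m_1},\dots,f_r\chi^{m_r}\}$ be a set of homogeneous elements whose degrees generate $\sigma^\vee$, and let $B=R[F]$. Then $A[C,\DD[F]]$ is a finite $B$-module, and it is the integral closure of $B$ in $K(M)$.
\end{proposition}

For additive subgroups $U,V$ of $K(M)$, we write $UV$ for the group generated by the products $uv$ with $u\in U$ and $v\in V$.

\begin{example}
Let $C=\mathbb P^1_\kk$, $K=\kk(t)$ and $M=\mathbb Z$. For $F=\{t\chi,\chi,\chi^{-1}\}$ the set $\Delta_\infty[F]$ is empty, and indeed $B_0=\kk[t]$. For $F=\{\chi,t^2\chi,t^3\chi\}$ the only coefficient different from $\sigma=\QQ_{\geq0}$ is $\Delta_\infty[F]=\QQ_{\geq3}$, so $\bar B=\kk[\chi,t\chi,t^2\chi,t^3\chi]$. Here $t\chi=t\cdot\chi=t^{-1}\cdot t^2\chi$ lies in $\OO_zB$ for every $z$, but not in $B$.
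\end{example}

So on a projective curve, membership in a module cannot be tested point by point. The next lemma shows that finiteness is nevertheless preserved.

\begin{lemma}\label{global}
Let $B\subset K(M)$ be a noetherian $R$-subalgebra and let $G\subset K(M)$ be a finite $B$-module. Then $\bigcap_{z\in C}\OO_zG$ is a finite $B$-module.
\end{lemma}

\begin{proof}
If $C$ is affine, then $\bigcap_z\OO_zG=G$ holds for every $R$-submodule $G$ of $K(M)$. Indeed, for $x$ in the intersection, the ideal $\{c\in R\mid cx\in G\}$ is contained in no maximal ideal.

Let $C$ be projective and choose $t\in K\setminus R$. The preimages of the two standard charts of $\mathbb P^1_\kk$ are affine curves covering $C$, whose rings $R_+$ and $R_-$ are finite over $\kk[t]$ and $\kk[t^{-1}]$. Let $W\subset K$ be a finite-dimensional $\kk$-space containing generators of these two modules. Then $P=WG$ is a finite $B$-module. Writing $P[t^{\pm1}]=\sum_{j\geq0}t^{\pm j}P$, we get from the affine case
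\[
\bigcap_{z\in C}\OO_zG=R_+G\cap R_-G\subset P[t]\cap P[t^{-1}].
\]
The submodule $Q=P\cap t^{-1}P[t^{-1}]$ of $P$ is finitely generated, so $Q\subset t^{-1}P+\dots+t^{-q}P$ for some $q\geq1$. Suppose that $x=p_0+p_1t+\dots+p_dt^d$, with $p_j\in P$ and $d\geq q$, lies in $P[t^{-1}]$. Then
\[
p_d=t^{-d}\bigl(x-p_0-\dots-p_{d-1}t^{d-1}\bigr)\in Q .
\]
Hence $p_dt^d\in t^{d-1}P+\dots+t^{d-q}P$, and $x$ has an expression with smaller $d$. By induction, $P[t]\cap P[t^{-1}]$ is contained in the finite $B$-module $P+tP+\dots+t^{q-1}P$. As $B$ is noetherian, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Put $A=A[C,\DD[F]]$. By \eqref{member} and Lemma \ref{closed}, $A$ contains $B$ and is integrally closed in $K(M)$. So it is enough to show that $A$ is a finite $B$-module. For $I\subset\{1,\dots,r\}$ put $f_I=\prod_{i\in I}f_i$. Let $G$ be the $B$-module generated by the finitely many elements
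\[
f_I\chi^u,\qquad I\subset\{1,\dots,r\},\quad u\in M\cap\sum_{i=1}^r[0,1]\,m_i .
\]
Take a homogeneous element $a=f\chi^m$ of $A$ and a point $z$. By \eqref{member} and Lemma \ref{farkas}, there are $\lambda_i\in\QQ_{\geq0}$ with
\[
m=\sum\lambda_im_i,\qquad\ord_zf\geq\sum\lambda_i\ord_zf_i .
\]
Let $b=\prod(f_i\chi^{m_i})^{\lfloor\lambda_i\rfloor}\in B$ and write $a=b\cdot g\chi^u$. With $\{\lambda_i\}$ the fractional parts and $I=\{i\mid\ord_zf_i<0\}$, we have
\[
u=\sum\{\lambda_i\}m_i,\qquad\ord_zg\geq\sum\{\lambda_i\}\ord_zf_i\geq\ord_zf_I .
\]
Therefore $a=(g/f_I)\cdot b\,f_I\chi^u\in\OO_zG$. This proves $A\subset\bigcap_z\OO_zG$. Since $B$ is noetherian, Lemma \ref{global} shows that $A$ is a finite $B$-module.
\end{proof}

\section{Proper divisors and affine $\mathbb T$-varieties of complexity one}

It remains to match the divisors $\DD[F]$ with the proper ones.

\begin{para}\label{frac}
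Let $B\subset K[M]$ be a graded subring with field of fractions $K(M)$. Every homogeneous element $a$ is a quotient of two homogeneous elements of $B$: write $ab'=b$ with $b,b'\in B\setminus\{0\}$ and compare homogeneous components. Hence $B$ is effectively graded, and $K$ is the field of quotients of its homogeneous elements of equal degree.
\end{para}

\begin{lemma}\label{cut}
Let $\DD$ be a proper $\sigma$-polyhedral divisor on $C$ and let $A=A[C,\DD]$. Then $\DD=\DD[F]$ for a finite set $F\subset A$ of homogeneous elements whose degrees generate $\sigma^\vee$. Moreover, the subalgebra $A\subset K[M]$ determines $\DD$.
\end{lemma}

\begin{proof}
Fix $z\in C$. By \ref{mw}, $\Delta_z$ is defined by finitely many inequalities $\langle m,v\rangle\geq h_z(m)$, whose vectors $m$ generate $\sigma^\vee$. For each such $m$ there is an integer $d>0$ such that $dm\in M$, the divisor $D=d\,\DD(m)$ is integral, and there exists
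\[
f\in H^0(C,\OO_C(D))\setminus H^0(C,\OO_C(D-z)).
\]
Indeed, for $C$ affine these are distinct fractional ideals. For $C$ projective, either $\deg\DD(m)>0$ and Riemann's theorem applies, or we can arrange $D=-\dv f$. The element $a=f\chi^{dm}$ lies in $A$. Since $\ord_zf=-dh_z(m)$, the set $H_z(a)$ is defined by the given inequality. In this way we get a finite set $F_z\subset A$, with degrees generating $\sigma^\vee$, such that $\Delta_z[F_z]=\Delta_z$.

Now fix one point $y$. For $z$ outside a finite set $S$ we have $\Delta_z[F_y]=\sigma=\Delta_z$. Put $F=F_y\cup\bigcup_{z\in S}F_z$. Then for every $z$, with $a$ running over the homogeneous elements of $A$, \eqref{member} gives
\[
\Delta_z\subset\bigcap_{a}H_z(a)\subset\Delta_z[F]\subset\Delta_z .
\]
So these sets are equal, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
By \ref{frac} the $m_i$ generate $M$, so $\sigma$ is strongly convex. We have $\Delta_z[F]=\sigma$ away from the zeros and poles of the $f_i$. By \ref{mw}, $\DD=\DD[F]$ is therefore a $\sigma$-polyhedral divisor on $C'$. Proposition \ref{core} shows that $A[C',\DD]$ is the normalization of $B$ and is finite over $B$.

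We check properness; uniqueness then follows from Lemma \ref{cut}. We may assume that $C'=C$ is projective. Put $\delta(m)=\deg\DD(m)$. For $m\in\sigma^\vee$, some product of elements of $F$ has the form $g\chi^{dm}$ with $d>0$, and then $\dv g+d\,\DD(m)\geq0$. Hence $\delta(m)\geq0$, and if $\delta(m)=0$ then $d\,\DD(m)=-\dv g$ is principal.

Next, by \ref{frac} there are homogeneous $g\chi^u,g'\chi^u\in B$ with $g/g'\notin R$. The effective divisors $\dv g+\DD(u)$ and $\dv g'+\DD(u)$ are distinct and both have degree $\delta(u)$, so $\delta(u)>0$. As $\delta\geq0$ and $\delta\neq0$, we get $\deg\DD\subsetneq\sigma$. If $m$ is interior to $\sigma^\vee$, then $m-\varepsilon u\in\sigma^\vee$ for a small rational $\varepsilon>0$, and
\[
\delta(m)\geq\delta(m-\varepsilon u)+\varepsilon\,\delta(u)>0 .
\]
Thus $\DD$ is proper.

Finally, if $C'=C$ then $R\subset B_0\subset A[C,\DD]_0=R$. If $\Delta_z[F]$ is empty, apply Lemma \ref{farkas} to $(m,e)=(0,-1)$ and clear denominators. This gives a product of elements of $F$ of degree $0$ with a pole at $z$, so $B_0\neq R$.
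\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
(i) Let $A=A[C,\DD]$ and take $F$ as in Lemma \ref{cut}. The weight cone of $A$ is then $\sigma^\vee$. By Proposition \ref{core}, $A$ is finite over $R[F]$ and integrally closed in $K(M)$. So it is normal and finitely generated over $R$.

Let $E=\Frac A$. We claim that every element of $K$ is algebraic over $E$. For $C$ affine this holds because $K=\Frac R$. For $C$ projective, take $m$ interior to $\sigma^\vee$, so that $\deg\DD(m)>0$. By Riemann's theorem, a multiple of $\DD(m)$ has two sections whose quotient $t$ is not in $R$. Then $t\in E$ and $K$ is finite over $\kk(t)$, which proves the claim. Since $F\subset E$ and the degrees of $F$ span $M_\QQ$, the whole field $K(M)$ is algebraic over $E$. Hence each $x\in K(M)$ has a multiple $cx$, with $c\in A\setminus\{0\}$, that is integral over $A$ and therefore lies in $A$. This gives $E=K(M)$. The last assertion follows from \ref{frac}, as $R$ is then finitely generated over $\kk$.

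(ii) Let $K$ be the field of quotients of homogeneous elements of $A$ of equal degree. Since the grading is effective, each vector of a basis of $M$ is the degree of a nonzero quotient of homogeneous elements. Monomials in such quotients give a multiplicative family $(\chi^m)_{m\in M}$ in $\Frac A$. This identifies $A$ with a graded subring of $K[M]$ whose field of fractions is $K(M)$. Choose a finite set $F=\{f_i\chi^{m_i}\}$ of homogeneous generators of $A$. The $f_i$ generate the field $K$ over $\kk$, so $K$ is the function field of a regular projective curve $C$. The ring $R$ is algebraic over $\kk$ and $A$ is normal, so $A=R[F]$. Theorem \ref{norm} now gives $A=A[C',\DD[F]]$, with $\DD[F]$ proper on the regular curve $C'$.
\end{proof}

In [La, 4.4.4\,(ii), 4.5.6\,(i)] the hypothesis is that $A$ is noetherian. As there, one passes to this form by the theorem of Goto and Yamagishi [GY, 1.1]: a noetherian ring graded by a finitely generated abelian group is a finitely generated algebra over its component of degree $0$.

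\begin{corollary}\label{noeth}
Let $C$ be a curve, and let $A\subset K[M]$ be a normal noetherian graded subring with $A_0=R$ and field of fractions $K(M)$. Then $A=A[C,\DD]$ for a unique proper polyhedral divisor $\DD$ on $C$.
\end{corollary}

\begin{proof}
By the theorem just quoted, $A=R[F]$ for a finite set $F$ of homogeneous elements. Apply Theorem \ref{norm}, where $C'=C$ because $A_0=R$. Uniqueness is given by Lemma \ref{cut}.
\end{proof}

\end{document}
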